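\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Interlacing on the Whole Arc]{Interlacing of Zeros of Weakly Holomorphic Modular Forms on the Whole Arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the zeros of the canonical weakly holomorphic modular form $f_{k,m}$ interlace with those of $f_{k+12,m}$ and of $f_{k,m+1}$ on the entire lower boundary arc, for every even weight $k$ and every $m$ in the range of Duke and Jenkins. This solves a problem of Jenkins and Pratt. We also determine the full range of $m$ in which interlacing holds, up to a bounded error. It is strictly smaller than the range in which all the zeros lie on the arc.
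\end{abstract}

\maketitle

\section{Introduction and Main Results}

The zeros of several families of modular forms are arranged much like the zeros of orthogonal polynomials. The first result of this kind is due to F.~Rankin and Swinnerton-Dyer \cite{RSD}, who showed that the Eisenstein series $E_k$ vanishes in the standard fundamental domain for $\SL_2(\Z)$ only on the arc $\A=\{e^{i\theta}:\frac{\pi}{2}\le\theta\le\frac{2\pi}{3}\}$, which joins $i$ to $\rho=e^{2\pi i/3}$.

Once two forms have their zeros on $\A$, one can ask whether these zeros alternate. Nozaki \cite{Noz} proved that they do for $E_k$ and $E_{k+12}$, as Gekeler \cite{Gek} had conjectured. Jermann \cite{Jer} did the same for the Hecke images of $j-744$, whose zeros were located by Asai, Kaneko, and Ninomiya \cite{AKN}. Later work treats other pairs of Eisenstein series \cite{Gri}, their small perturbations \cite{SS}, and their Serre derivatives \cite{Boh}.

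In this paper we study the canonical basis of Duke and Jenkins \cite{DJ}. Write an even integer $k$ as $12\ell+k'$ with $k'\in\{0,4,6,8,10,14\}$, and let $q=e^{2\pi iz}$. For each $m\ge-\ell$ there is a unique weakly holomorphic form of weight $k$ with
\[f_{k,m}=q^{-m}+O(q^{\ell+1}).\]
It equals $\Delta^\ell E_{k'}F(j)$ for a monic polynomial $F$ of degree $\ell+m$. Duke and Jenkins showed that all its zeros in the fundamental domain lie on $\A$ when $m\ge|\ell|-\ell$.

Let $f^*$ be either $f_{k+12,m}$ or $f_{k,m+1}$, and let $F^*$ be its polynomial. Recall that $j$ maps $\A$ bijectively onto $[0,1728]$. We say that the zeros of $f_{k,m}$ and $f^*$ \emph{interlace on $\A$} if all zeros of $F$ and $F^*$ are simple, lie in $(0,1728)$, and strictly alternate. Thus we disregard only the zeros at $i$ and $\rho$ that come from $E_{k'}$. The closest earlier result is the following.

\begin{theorem}[Jenkins and Pratt \cite{JP}]\label{JPthm}
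For even $k\ge4$, the zeros of $f_{k,0}$ and $f_{k+12,0}$ interlace on $\A$. Given $\epsilon>0$, the zeros of $f_{k,m}$ and $f_{k+12,m}$ with $\frac\pi2<\theta<\frac{2\pi}3-\epsilon$ alternate if $m\ge0$ is fixed and $k$ is large, and so do those of $f_{k,m}$ and $f_{k,m+1}$ if $k$ is fixed and $m$ is large.
\end{theorem}

Jenkins and Pratt left interlacing on all of $\A$ for $m\neq0$ as an open problem. The difficulty near $\rho$ is also pointed out in the recent paper \cite{Boh}. Our first result solves the problem, with no exceptional cases.

\begin{theorem}\label{main1}
Let $k$ be any even integer and let $m\ge|\ell|-\ell$. Then the zeros of $f_{k,m}$ interlace on $\A$ with the zeros of $f_{k+12,m}$ and with the zeros of $f_{k,m+1}$.
\end{theorem}

The proof needs no machine computation, and it does not use Theorem \ref{JPthm}.

For smaller $m$ the zeros may or may not stay on $\A$; see Raveh \cite{Rav} and Rudnick \cite{Rud}. Chiriac and Jorza \cite{CJ} proved that they stay on $\A$ for large $|k|$ if $\ell>0$ and $-m/\ell<0.6194$, or if $\ell<0$ and $-m/\ell>1.1598$. These papers do not treat interlacing. Our second result finds the range in which it holds.

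Suppose that $\ell\ne0$, and let $\pm$ be its sign. Put $z_+=\rho$, $z_-=i$ and $\mu_\pm=e^{-2\pi\Im z_\pm}$, and let $\nu$ be the order of vanishing of $E_{k'}$ at $z_\pm$. Define
\[p_\pm(r)=24\sum_{n\ge1}(\pm1)^{n-1}\frac{\sigma_1(n)}{n}r^n.\]
We will see that the equation $p_\pm(r)-p_\pm(-\mu_\pm)=rp_\pm'(r)\log(r/\mu_\pm)$ has a unique root $r_\pm$ in $(0,\frac1{20})$. Set $\alpha_\pm=r_\pm p_\pm'(r_\pm)$ and $\kappa_\pm=\log(r_\pm/\mu_\pm)$. Numerically,
\[\alpha_+\approx0.380,\qquad\kappa_+\approx1.25,\qquad\alpha_-\approx0.160,\qquad\kappa_-\approx1.29.\]
Finally, let
\[m_0(k)=\alpha_\pm|\ell|-\ell+\frac{1-2\nu}{2\kappa_\pm}\log|\ell|.\]

\begin{theorem}\label{main2}
There is an absolute constant $C$ with the following properties. Let $\ell\ne0$ and $m>-\ell$, and let $f^*$ be either $f_{k+12,m}$ or $f_{k,m+1}$.
\begin{enumerate}
\item[(i)] If $m\ge m_0(k)+C$, the zeros of $f_{k,m}$ and $f^*$ interlace on $\A$.
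\item[(ii)] If $m\le m_0(k)-C$, they do not.
\item[(iii)] If $m\ge m_0(k)-\frac{1}{2\kappa_\pm}\log|\ell|+C$, all zeros of $f_{k,m}$ and $f^*$ in the fundamental domain lie on $\A$.
\end{enumerate}
\end{theorem}

In particular, interlacing holds for about $62$ percent of the cusp forms in the basis when $k$ is large. One might expect it to hold whenever the zeros of both forms lie on $\A$. Parts (ii) and (iii) show that this is false.

\begin{corollary}
If $|k|$ is large, there are $\gg\log|k|$ values of $m$ for which $f_{k,m}$, $f_{k+12,m}$ and $f_{k,m+1}$ have all their zeros in the fundamental domain on $\A$, but the zeros of $f_{k,m}$ interlace with those of neither of the other two forms.
\end{corollary}

We have not computed $C$. In each weight, Theorem \ref{main2} leaves a bounded number of values of $m$ undecided.

\section{Background}

We write $\Delta=qP(q)$ with $P(q)=\prod_{n\ge1}(1-q^n)^{24}$, and we use the identities $j=E_4^3/\Delta$, $j-1728=E_6^2/\Delta$ and $j'=-2\pi iE_{14}/\Delta$. Let $f=f_{k,m}$ and $k'=4a+6b$, where $a\in\{0,1,2\}$ and $b\in\{0,1\}$. Put
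\[D=\ell+m,\qquad N=\frac{k}{12}+m=D+\frac a3+\frac b2,\qquad W=q^{-m}\Delta^{-\ell},\qquad\Phi=\frac{W}{E_{k'}}.\]
A star marks the corresponding quantity for $f^*$. Thus $D^*=D+1$ and $\Phi^*=\omega\Phi$, where $\omega=1/\Delta$ if $f^*=f_{k+12,m}$ and $\omega=1/q$ if $f^*=f_{k,m+1}$.

We start from the contour integral of \cite{DJ}. Since $F(j)-\Phi=O(q)$, the polynomial $F$ is the polynomial part of the expansion of $\Phi$ in powers of $j$. Write $F(x)$ as a Cauchy integral over a high horizontal line in the cylinder $\mathbb H/\Z$, and lower this line to a loop $\mathcal C$, oriented from left to right. For $x\ne0,1728$ this gives
\begin{equation}\label{contour}
F(x)=\sum_{\tau}\Phi(\tau)+I(x),\qquad I(x)=\frac{-1}{2\pi i}\int_{\mathcal C}\frac{\Phi\,dj}{j-x}=\int_{\mathcal C}\frac{WE_{14-k'}}{\Delta\,(j-x)}\,d\tau,
\end{equation}
where the sum is over the solutions of $j(\tau)=x$ above $\mathcal C$. For $x=0$ or $1728$ the sum is replaced by the corresponding residues.

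Now let $z=e^{i\theta}$ be an interior point of $\A$, and let $x=j(z)$. We use the notation
\[u=\theta-\frac\pi2,\qquad v=\frac{2\pi}3-\theta,\qquad y_1=\sin\theta,\qquad y_2=\frac12\tan\frac\theta2.\]
Modulo $\Z$, the points equivalent to $z$ with imaginary part greater than $\frac12$ are $z$, $-1/z=-\bar z$, and $z'=-1/(z+1)=-\frac12+iy_2$. The functions $z^6\Delta(z)$, $z^2E_4(z)$ and $z^3E_6(z)$ are real and nonzero on the open arc, with signs $-$, $-$ and $+$. Therefore
\[\Phi(z)=|\Phi(z)|e^{i\varphi},\qquad\varphi=\frac k2u+2\pi m\sin u-\frac{\pi b}2.\]
The phase $\varphi$ equals $-\pi b/2$ at $i$ and $\pi(D+a/3)$ at $\rho$. The transformation law gives $\Phi(-1/z)=\overline{\Phi(z)}$ and $\Phi(z')=(-1)^{D+a}T|\Phi(z)|$, where
\[T=(y_2/y_1)^{k/2}e^{-2\pi m(y_1-y_2)}.\]
Put $g=F(x)/|\Phi(z)|$. If the poles above $\mathcal C$ are $z$, $-1/z$ and $z'$, then
\begin{equation}\label{approx}
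g=2\cos\varphi+(-1)^{D+a}T+\frac{I(x)}{|\Phi(z)|}.
\end{equation}
If $z'$ lies below $\mathcal C$, the middle term is absent.

We need two estimates for $P$. Note that $p_\pm(r)=\mp\log P(\pm r)$. The first estimate is a quantitative form of the fact, used in \cite{CJ}, that the extreme values of $|\Delta|$ on a horizontal line occur where $q$ is real.

\begin{lemma}\label{circle}
For $0<r\le\frac1{20}$ and real $\xi$, we have $(rp_\pm'(r))'>12$ and
\[\Re p_\pm(re^{i\xi})\le p_\pm(r)-12r(1-\cos\xi).\]
\end{lemma}

\begin{proof}
Use $1-\cos n\xi\le n^2(1-\cos\xi)$ and $\sum_{n\ge2}n\sigma_1(n)r^{n-1}\le\sum_{n\ge2}n^3r^{n-1}<\frac12$.
\end{proof}

\begin{lemma}\label{arc}
On $\A$ we have
\[\log P(e^{-2\pi})+0.175\cdot2\pi(1-y_1)\le\log|P(q)|\le\log P(-e^{-\pi\sqrt3}).\]
In particular, $|P(q)|>0.956$ and $3^{-6}<|\Delta(z)|<0.00481$.
\end{lemma}

\begin{proof}
The upper bound follows from Lemma \ref{circle}, since $p_-$ is increasing. For the lower bound put $w=2\pi(1-\cos u)$ and $\xi=2\pi\sin u$, so that $q=e^{-2\pi}e^{w-i\xi}$ and $0\le w\le w_1=2\pi-\pi\sqrt3$. Differentiation gives
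\[\frac{d^2}{dw^2}\left(e^w\cos\xi\right)=\frac{e^w}{\sin^2u}\left(\frac{\sin\xi}{\xi}-\cos(\xi-2u)\right).\]
Since $6u\le\xi\le\pi$, we have $\cos(\xi-2u)\le\cos\frac{2\xi}3\le\frac{\sin\xi}\xi$. The last inequality follows from Taylor's formula for $\xi\le\frac{3\pi}4$, and from the signs otherwise. Thus $e^w\cos\xi$ is convex in $w$, and
\[1-e^w\cos\xi\ge w(1+e^{w_1})/w_1\ge3.94w.\]
For $n\ge2$ we have $e^{-2\pi n}-\Re q^n\ge-nw|q|^n$. Hence
\[\log\frac{|P(q)|}{P(e^{-2\pi})}\ge24w\Big(3.94e^{-2\pi}-\sum_{n\ge2}\sigma_1(n)e^{-\pi\sqrt3n}\Big)\ge0.175w.\qedhere\]
\end{proof}

\section{Interlacing for Perturbed Cosine Functions}

The proofs in \cite{Noz,JP} compare the distances between zeros. We instead determine the sign of $g^*$ at each zero of $g$. Near $\rho$ the terms $T$ and $T^*$ are not small, but they nearly cancel in the combination that we use.

Put $\psi=\varphi^*-\varphi$ and $t=T^*/T$. Then $\psi$ is $6u$ or $2\pi\sin u$. In both cases it increases from $0$ to $\pi$, and
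\begin{equation}\label{psi}
\psi\ge6u,\qquad\pi-\psi\ge\pi\sqrt3\,v.
\end{equation}
The logarithmic mean $\bar y$ of $y_1$ and $y_2$ is at least $\sqrt{y_1y_2}=\sin\frac\theta2$, so
\begin{equation}\label{logT}
-\log T=\Big(\frac k2+2\pi m\bar y\Big)\log\frac{y_1}{y_2},\qquad\sin\frac\theta2\le\bar y\le y_1.
\end{equation}
Here $\log(y_1/y_2)=2\log(2\cos\frac\theta2)$ is a concave increasing function of $v$, with value $0$ and slope $\sqrt3$ at $v=0$.

\begin{lemma}\label{cancel}
If $\psi\ge\frac\pi2$, then $|t+\cos\psi|\le\sqrt3\sin\psi$.
\end{lemma}

\begin{proof}
Let $\chi=\pi-\psi$. If $\omega=1/\Delta$, then $-\log t=6\log(y_1/y_2)\le6\sqrt3v=\sqrt3\chi$. If $\omega=1/q$, then $-\log t=2\pi(y_1-y_2)\le3\pi v\le\sqrt3\chi$. In both cases $0\le1-t\le\sqrt3\chi$. Therefore $t-\cos\chi\le1-\cos\chi\le\sin\chi$, and
\[\cos\chi-t\le(1-t)\cos\chi\le\sqrt3\chi\cos\chi\le\sqrt3\sin\chi.\qedhere\]
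\end{proof}

Let $K$ be the part of $\A$ on which $\frac\pi3\le\varphi\le\pi D-\frac\pi3$.

\begin{proposition}\label{criterion}
Suppose that $D\ge1$, that $\varphi$ is strictly increasing, and that $|g-2\cos\varphi|\le0.64$ on $K$.
\begin{enumerate}
\item[(a)] The polynomial $F$ has simple zeros $x_1>\dots>x_D$ in $(0,1728)$, and $|\varphi-(n-\frac12)\pi|<0.33$ at $x_n$.
\item[(b)] Suppose also that all zeros of $F^*$ lie in $(0,1728)$, and that at each $x_n$ we can write
\[g=2\cos\varphi+U+R,\qquad g^*=2\cos(\varphi+\psi)-tU+R^*,\]
where $|U|\le0.36$, $U=0$ if $\psi<\frac\pi2$, and $|R|+|R^*|<1.25\sin\psi$. Then the zeros of $f$ and $f^*$ interlace on $\A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $2\sin0.33>0.64$, the function $g$ has opposite signs at the two points where $\varphi=(n-\frac12)\pi\pm0.33$. This accounts for all $D$ zeros of $F$ and proves (a).

At $x_n$ we have $|\cos\varphi|\le0.32$, so $(-1)^{n-1}\sin\varphi>0.947$. Since $g=0$ there,
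\[g^*=g^*-g\cos\psi=-2\sin\varphi\sin\psi-U(t+\cos\psi)+R^*-R\cos\psi.\]
By Lemma \ref{cancel} and the inequality $2(0.947)-0.36\sqrt3>1.25$, the first term on the right determines the sign. Thus $F^*(x_n)$ has sign $(-1)^n$. As $F^*$ is monic of degree $D+1$, it has one zero in each of the $D+1$ intervals into which the $x_n$ divide the real line.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{main1}}{1.2}}

The hypothesis says that $|\ell|\le D$, and it passes from $f$ to $f^*$. It implies $0\le m\le2D\le2N$. We first assume that $D\ge2$, and we bound the last two terms of \eqref{approx}.

\begin{lemma}\label{Tbound}
We have $T\le\exp\left(-5.9N\min(v,\frac\pi{12})\right)$.
\end{lemma}

\begin{proof}
Since $\frac k2=6N-6m\ge-3m$,
\[\frac{d\log T}{d\theta}=\frac k2\tan\frac\theta2+2\pi m\Big(\frac14\sec^2\frac\theta2-\cos\theta\Big)\ge\Big(\frac k2+\pi m\Big)\tan\frac\theta2\ge0.\]
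So we may assume that $v\le\frac\pi{12}$. Then $\bar y\ge\sin\frac{7\pi}{24}>0.7933$, and hence $\frac k2+2\pi m\bar y\ge3.96N$. Concavity gives $\log(y_1/y_2)\ge1.5v$. Now apply \eqref{logT}.
\end{proof}

In place of the horizontal lines used in \cite{DJ,JP}, we take $\mathcal C$ to be the image under $\tau=-1/\zeta$ of the polygonal path
\[1+i\ \longrightarrow\ 1+2i\ \longrightarrow\ -1+2i\ \longrightarrow\ -1+i.\]
We call the images of the two vertical segments the \emph{sides}, and the image of the horizontal segment the \emph{middle}. On the sides $j$ is real, and on the middle it is very large. The path $\mathcal C$ runs from $\frac{-1+i}2$ to $\frac{1+i}2$ in the region $\Im\tau\le\frac12$. The closed region between $\mathcal C$ and the line $\Im\tau=\frac12$ corresponds to points with $\Im\zeta\ge1>y_1$, so it contains no point equivalent to $z$. Thus \eqref{approx} holds for this contour.

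\begin{lemma}\label{Ibound}
If $u\ge\frac1{9D}$, then $|I(x)|\le0.28\,(0.34)^{D-2}\,|\Phi(z)|$.
\end{lemma}

\begin{proof}
By \eqref{contour},
\begin{equation}\label{Iint}
\frac{|I(x)|}{|\Phi(z)|}\le\int_{\mathcal C}\lambda_1^\ell\lambda_2^m\,d\beta,\qquad d\beta=\frac1{2\pi}\left|\frac{E_{k'}(z)}{E_{k'}(\tau)}\right|\frac{|dj|}{|j-x|},
\end{equation}
where $\lambda_1=|\Delta(z)/\Delta(\tau)|$ and $\lambda_2=e^{-2\pi(y_1-\Im\tau)}<0.101$.

We first bound $\lambda_1^\ell\lambda_2^m$. We have $|\Delta(\tau)|=|\zeta|^{12}|\Delta(\zeta)|$, and $(1+y^2)^6e^{-2\pi y}$ is decreasing. It follows that
\begin{align*}
0.052&<|\Delta(\tau)|<0.1196&&\text{on the sides},\\
0.01428&<|\Delta(\tau)|<0.0545&&\text{on the middle}.
\end{align*}
Lemma \ref{arc} gives $\lambda_1<0.00481/|\Delta(\tau)|$ and
\[\lambda_2^2/\lambda_1\le e^{2\pi-\pi\sqrt3}\,|\Delta(\tau)|/0.956<2.43\,|\Delta(\tau)|.\]
If $\ell\ge0$, then $\lambda_1^\ell\lambda_2^m$ is a product of $D$ factors $\lambda_1$ or $\lambda_2$. If $\ell<0$, it equals $(\lambda_2^2/\lambda_1)^{|\ell|}\lambda_2^{m-2|\ell|}$, which again has $D$ factors. This gives the following upper bounds.
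\[\begin{array}{c|cc}
&\text{middle}&\text{sides}\\\hline
\ell\ge0&0.337^D&0.101^D\\
\ell<0&0.133^D&0.291^D
\end{array}\]

Next we bound the mass of $\beta$. The $q$-expansions give $|E_4(z)|<2.1$ and $|E_6(z)|<3.6$. From $|E_n(\tau)|=|\zeta|^n|E_n(\zeta)|$ we get $|E_4(\tau)|\ge4$ on $\mathcal C$, and $|E_6(\tau)|>63$ on the middle. On the middle we also have $|j|>286000$ and
\[|dj/d\zeta|=2\pi|j|\,|E_6(\zeta)/E_4(\zeta)|<2\pi(1.003)|j|.\]
So the middle has mass less than $2(1.003)(1.0061)<2.02$.

Put $J=j/1728$ and $h=\sqrt{1-J(z)}$. The formula for $j'$ gives
\[dh/du=2\pi\sqrt3\,J(z)^{2/3}|\Delta(z)|^{1/6},\]
which exceeds $2.7$ while $h\le\frac12$. Hence $h\ge\min(2.7u,\frac12)\ge0.3/D$. On each side $J(\tau)$ is real and moves monotonically between $1$ and $J(2i)=66^3/1728<167$. If $b=0$, the two sides together have mass at most
\[\frac1\pi\int_1^{167}\frac{dJ}{J-1+h^2}\le\frac1\pi\log\frac{167}{h^2}<\frac2\pi\log(44D).\]
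If $b=1$, then $|E_6(z)/E_6(\tau)|=\lambda_1^{1/2}h/\sqrt{J(\tau)-1}$. Their mass is then at most
\[\frac1\pi\int_1^\infty\frac{h\,dJ}{\sqrt{J-1}\,(J-1+h^2)}=1<\frac2\pi\log(44D).\]

Thus \eqref{Iint} is bounded by one of the two quantities
\[2.02(0.337)^D+\frac2\pi\log(44D)(0.101)^D,\qquad2.02(0.133)^D+\frac2\pi\log(44D)(0.291)^D.\]
Both are less than $0.28$ at $D=2$. Each term is multiplied by less than $0.34$ when $D$ increases by $1$.
\end{proof}

We now prove the theorem in two cases.

\subsection*{Case 1: \texorpdfstring{$D\ge2$}{D at least 2}}
We have $\varphi'=6N+m(2\pi y_1-6)$, so $0<\varphi'\le6.57N$. Together with $2\pi\sin u\ge6u$, this gives
\begin{equation}\label{ends}
\varphi+\frac{\pi b}2\le6.57Nu,\qquad\pi D+\frac{\pi a}3-\varphi\le6Nv.
\end{equation}
Recall that $N=D+\frac a3+\frac b2$. If $0<\eta\le\frac\pi2$ and $\eta\le\varphi\le\pi D-\eta$, it follows that
\begin{equation}\label{uv}
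u\ge\frac{\eta}{6.57(D+\frac23)},\qquad v\ge\frac\eta{6(D+\frac23)}.
\end{equation}
In particular, on $K$ we have $u>\frac1{9D}$ by \eqref{uv}, and $v\ge\frac\pi{18N}$ by \eqref{ends}. Lemma \ref{Tbound} gives $T\le e^{-5.9\pi/18}<0.36$ on $K$, and Lemma \ref{Ibound} then gives $|g-2\cos\varphi|\le0.64$. So Proposition \ref{criterion}(a) applies to $f$, and likewise to $f^*$.

To apply part (b), let $U=(-1)^{D+a}T$ where $\psi\ge\frac\pi2$, and let $U=0$ elsewhere. If $\psi<\frac\pi2$, then $v>\frac\pi{12}$, and Lemma \ref{Tbound} gives $T\le0.214^D<0.05(0.34)^{D-2}$. The same bound holds for $T^*$ with $D+1$ in place of $D$. Applying Lemma \ref{Ibound} to both forms, we find that on $K$
\[|R|+|R^*|\le0.33(0.34)^{D-2}+0.33(0.34)^{D-1}<0.45(0.34)^{D-2}.\]
At the zeros of $F$ we may take $\eta=1.24$ in \eqref{uv}. By \eqref{psi}, both $\psi$ and $\pi-\psi$ are then at least $1.12/(D+\frac23)$. Since $\sin0.42>0.4$, concavity of the sine gives
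\[1.25\sin\psi>0.5\cdot\frac{8/3}{D+2/3}\ge0.5(0.34)^{D-2}.\]
Hence Proposition \ref{criterion}(b) applies.

\subsection*{Case 2: \texorpdfstring{$D\le1$}{D at most 1}}
Suppose that $D=1$, so that $|\ell|\le1$. Write $\Phi=q^{-1}P^{-\ell}/E_{k'}=q^{-1}+A_0+A_1q+\cdots$. We have $P=1-24q+252q^2+\cdots$ and $P^{-1}=1+24q+324q^2+\cdots$. For $k'=4,6,8,10,14$, the coefficients of $q$ and $q^2$ in $1/E_{k'}$ are
\[(-240,55440),\ (504,270648),\ (-480,168480),\ (264,205128),\ (24,197208).\]
Thus $|A_0|\le528$ and $A_1\le283068$. In powers of $j$,
\[\Phi=j-x_1+(A_1-196884)j^{-1}+\cdots,\qquad\omega=j-c_1-c_2j^{-1}+\cdots,\]
where $x_1=744-A_0$ and $(c_1,c_2)$ is $(720,196560)$ or $(744,196884)$. So the zero $x_1$ of $F$ lies in $(0,1728)$. Taking the polynomial part of $\omega\Phi$, we find that
\[F^*(x_1)=A_1-196884-c_2<0.\]
Hence $x_1$ separates the two zeros of $F^*$, which lie in $(0,1728)$ by Case 1.

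If $D=0$, then $F=1$, and we have just shown that the single zero of $F^*$ lies in $(0,1728)$. \hfill$\qed$

\section{Proof of Theorem \texorpdfstring{\ref{main2}}{1.3}}

We fix the sign $\pm$ of $\ell$ and omit it from $p$, $\mu$, $\alpha$ and $\kappa$. Put
\[L=|\ell|,\qquad z_0=z_\pm,\qquad x_0=j(z_0),\qquad D_0=m_0(k)+\ell=\alpha L+\frac{1-2\nu}{2\kappa}\log L.\]
Then $m-m_0(k)=D-D_0$. The letter $c$ denotes positive constants that may change from line to line.

By Lemma \ref{circle}, $s=rp'(r)$ is an increasing function of $r\in(0,\frac1{20})$. Let $\tau_s$ be the point of $\mathbb H/\Z$ at which $q=\pm r$, and put
\[\Lambda(s)=p(r)-p(-\mu)-s\log(r/\mu).\]
Since $W=q^{-D}P^{-\ell}$ and $q(z_0)=\mp\mu$, we have
\begin{equation}\label{height}
|W(\tau_s)/W(z_0)|=\exp\big(L\Lambda(s)-(D-sL)\log(r/\mu)\big).
\end{equation}
The derivative $\Lambda'(s)=-\log(r/\mu)$ is decreasing, and $\Lambda(0^+)=-p(-\mu)>0$. So $\Lambda$ has at most one zero. The first three terms of $p$, with a trivial bound for the rest, show that $\Lambda$ changes sign between $r=0.015$ and $0.016$ if $\ell>0$, and between $r=0.0065$ and $0.007$ if $\ell<0$. This proves that $r_\pm$ exists and is unique. It also shows that $\Lambda>0$ on $(0,\alpha)$ and $\Lambda'(\alpha)=-\kappa<-1$. With $Y=\Im\tau_\alpha$, we get
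\begin{equation}\label{numbers}
\begin{aligned}
0.37&<\alpha<0.41,&0.658&<Y<0.67&&(\ell>0),\\
0.152&<\alpha<0.165,&0.789&<Y<0.81&&(\ell<0).
\end{aligned}
\end{equation}
In particular, if $L$ is large and $(\alpha-o(1))L\le D\le2L$, then
\begin{equation}\label{positive}
\frac k2+2\pi my\asymp L\quad\text{for }\begin{cases}0\le y\le1&\text{if }\ell>0,\\0.84\le y\le1&\text{if }\ell<0.\end{cases}
\end{equation}
Taking $y=y_1$ shows that $\varphi'\asymp L$ in this range.

\subsection*{Parts (i) and (iii)}
As in \cite{CJ}, we choose the height of a horizontal contour so as to make the remainder small. The best height is $Y$.

\begin{lemma}\label{large}
There is a constant $\eta>0$ with the following property. Let $L$ be large, let $D_0-\log L\le D\le2L$, and put $\Theta=\max(e^{-\kappa(D-D_0)},L^{-1})$. Let $U=(-1)^{D+a}T$ if $y_2>Y+\eta$, and let $U=0$ otherwise. Then for $u,v\gg1/L$ we have
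\[g=2\cos\varphi+U+R,\qquad R\ll\Theta\min(u,v,L^{-1/2}).\]
Moreover, $|U|\le0.36$ on $K$, and $U=0$ if $\psi<\frac\pi2$.
\end{lemma}

\begin{proof}
Take $\mathcal C$ to be the line $\Im\tau=Y$ if $|y_2-Y|>\eta$, and the line $\Im\tau=Y+2\eta$ otherwise. For small $\eta$, every pole is at distance at least $\eta$ from $\mathcal C$, so $|j(\tau)-x|\gg1$ on $\mathcal C$ by compactness. Let $\delta=|z-z_0|$. Since $E_{k'}(z)\ll\delta^\nu$, equations \eqref{contour} and \eqref{approx} give
\[R\ll\delta^\nu\int_{\mathcal C}|W(\tau)/W(z)|\,|d\tau|.\]
For fixed $\ell$ the right side is a decreasing function of the real variable $D$. We may therefore assume that $D\le D_0+\kappa^{-1}\log L$. Lemma \ref{arc} and \eqref{numbers} then give
\[\log\left|\frac{W(z)}{W(z_0)}\right|\ge\begin{cases}2\pi D(y_1-\frac{\sqrt3}2)\ge cL\delta&\text{if }\ell>0,\\2\pi(0.175L-D)(1-y_1)\ge cL\delta^2&\text{if }\ell<0.\end{cases}\]

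On the line $\Im\tau=Y$, Lemma \ref{circle} and \eqref{height} give
\[\int_{\mathcal C}|W(\tau)|\,|d\tau|\ll L^{-1/2}|W(\tau_\alpha)|=\Theta L^{\nu-1}|W(z_0)|.\]
If $\ell>0$, we obtain $R\ll\Theta L^{-1}(L\delta)^\nu e^{-cL\delta}\ll\Theta/L$. If $\ell<0$, then $\nu\le1$ and $\delta\asymp u$, and we obtain $R\ll\Theta/L$ or $R\ll\Theta ue^{-cLu^2}$. Each of these implies the stated bound.

On the line $\Im\tau=Y+2\eta$ we lose a factor $e^{O(\eta L)}$. This line is used only when $y_2$ is close to $Y$, and then $\delta$ is bounded below independently of $\eta$. So $R$ is exponentially small there, provided that $\eta$ is small enough.

If $\psi<\frac\pi2$, then $\theta<\frac{7\pi}{12}$ and $y_2<0.652<Y$, so $U=0$. If $\ell<0$ and $U\ne0$, then $y_2>0.789$, which implies $\sin\frac\theta2>0.84$. For either sign of $\ell$, \eqref{logT} and \eqref{positive} now give $|U|\le e^{-cLv}$. It remains to bound $T$ at the points of $K$ with $v\ll1/L$. At these points \eqref{logT} gives
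\[-\log T=(\sqrt3+o(1))\Big(\pi D+\frac{\pi a}3-\varphi\Big)\ge\frac\pi{\sqrt3}-o(1),\]
so $T<0.36$.
\end{proof}

We deduce (i) and (iii). By Theorem \ref{main1} we may assume that $D<L$. Enlarging $C$, we may then assume that $L$ is large. We have $D^*-D_0^*=D-D_0+O(1)$, so Lemma \ref{large} applies to both $f$ and $f^*$, with $U^*=-tU$ and $\Theta^*\asymp\Theta$. On $K$ we have $u,v\gg1/L$.

Under the hypothesis of (iii), $\Theta L^{-1/2}$ is as small as we please once $C$ and $L$ are large. So Proposition \ref{criterion}(a) applies to both forms. Under the hypothesis of (i), $\Theta$ itself is as small as we please. Since $\min(u,v)\ll\sin\psi$ by \eqref{psi}, Proposition \ref{criterion}(b) applies as well.

\subsection*{Part (ii)}
If (ii) fails for every $C$, there is a sequence of interlacing pairs $(f,f^*)$ with $D\ge1$ and $D_0-D\to\infty$. In particular $L\to\infty$. Passing to a subsequence, we may assume that $k'$, $\omega$ and the sign of $\ell$ are fixed, and that $s=D/L$ tends to a limit $s_\infty\in[0,\alpha]$.

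The first two terms of $\Phi$ show that the sum of the zeros of $F$ is $744D-24\ell+O(1)$. (Power sums of these zeros are studied in \cite{Zil}.) The sum lies between $0$ and $1728D$, so $s_\infty>0$.

Let $\tau_\infty=\lim\tau_s$. The point $\tau_s$ is a saddle point of $W$, and \eqref{height} becomes $|W(\tau_s)/W(z_0)|=e^{L\Lambda(s)}$. Put $M=2\pi\sqrt{Lr(rp'(r))'}$, so that $M\asymp\sqrt L$. Taylor's formula and Lemma \ref{circle} give, for real $\xi$,
\begin{equation}\label{laplace}
\frac{W(\tau_s+\xi/M)}{W(\tau_s)}\to e^{-\xi^2/2},\qquad\left|\frac{W(\tau_s+\xi/M)}{W(\tau_s)}\right|\le e^{-c\xi^2}\quad\Big(|\xi|\le\frac M2\Big).
\end{equation}
We obtain a contradiction in each of two cases.

\subsection*{Case 1: \texorpdfstring{$s_\infty<\alpha$}{limit below alpha}}
The function $j$ maps the part of $\mathbb H/\Z$ above the unit circle conformally onto $\mathbb C\setminus[0,1728]$. We may thus regard $\Phi$ as a holomorphic function of $X=j$ on that set, where it has no zeros. The zeros of $F$ lie in $[0,1728]$, so $\log(F/\Phi)$ is holomorphic for $|X-864|>864$. It vanishes to order at least $D+1$ at infinity, and it is $O(L)$ on each fixed circle about $864$ in this region. Since $D\gg L$, the Schwarz lemma gives
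\begin{equation}\label{schwarz}
F(X)/\Phi(X)\to1\qquad\text{for each fixed real }X\notin[0,1728].
\end{equation}
The same holds for $F^*/\Phi^*$.

Since $\Lambda(s_\infty)>0$, there is a fixed closed disc $\mathcal D$ about $z_0$, of radius less than $\frac18$, on which $|W|\le e^{-cL}|W(\tau_s)|$. Fix a real $X\notin[0,1728]$ so close to $x_0$ that all solutions of $j(\tau)=X$ with $\Im\tau>0.6$ lie in the interior of $\mathcal D$, modulo $\Z$. Apply \eqref{contour} on the horizontal line through $\tau_s$, with a detour along the boundary of $\mathcal D$ if the line meets $\mathcal D$. The residues are exponentially small compared with $W(\tau_s)$. So are $F(X)$ and $F^*(X)$, by \eqref{schwarz}, and so is the integral outside the segment $S=\tau_s+[-\frac14,\frac14]$, by \eqref{laplace}. With $B=E_{14-k'}/(\Delta\,(j-X))$, we conclude that
\begin{equation}\label{small}
\int_SWB\,d\tau\quad\text{and}\quad\int_SWB\,(\omega-\omega(\tau_\infty))\,d\tau\quad\text{are }O\big(e^{-cL}|W(\tau_s)|\big).
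\end{equation}

Let $n\ge0$ be the order of vanishing of $B$ at $\tau_\infty$. We have $\omega'(\tau_\infty)\ne0$, because $\Delta'/\Delta=2\pi i(1\mp s_\infty)$ at $\tau_\infty$. So the second integrand vanishes there to order exactly $n+1$. Put $h=M(\tau_s-\tau_\infty)$, and pass to a subsequence on which $h$ converges or $|h|\to\infty$.

If $|h|\to\infty$, then \eqref{laplace} and dominated convergence show that the first integral has modulus $\asymp M^{-n-1}|h|^n|W(\tau_s)|$. This contradicts \eqref{small}. If $h\to h_\infty$, the same argument and \eqref{small} show that $H_n=H_{n+1}=0$, where
\[H_n=\int_{-\infty}^\infty(h_\infty+\xi)^ne^{-\xi^2/2}\,d\xi.\]
The recurrence $H_{n+1}=h_\infty H_n+nH_{n-1}$ then forces $H_0=0$, which is false.

\subsection*{Case 2: \texorpdfstring{$s_\infty=\alpha$}{limit equal to alpha}}
Take $\mathcal C$ to be the horizontal line through $\tau_s$. Its height tends to $Y$, and by \eqref{numbers} there is no elliptic point at that height. In particular $E_{14-k'}(\tau_\alpha)\ne0$, and $j-x_0$ is bounded away from $0$ on $\mathcal C$. Put $\omega_0=\omega(z_0)$ and $\omega_1=\omega(\tau_\alpha)$. These numbers are real and nonzero, with signs $\mp$ and $\pm$ respectively. By \eqref{laplace}, we have uniformly as $x\to x_0$
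\begin{equation}\label{saddle}
|I(x)|\asymp\varepsilon L^\nu|W(z_0)|,\qquad I^*(x)\sim\omega_1I(x),\qquad\text{where }\varepsilon=L^{-\frac12-\nu}e^{L\Lambda(s)}.
\end{equation}
Since $L\Lambda(D_0/L)=(\nu-\frac12)\log L+o(1)$, the mean value theorem gives
\[L\varepsilon=\exp\big((\kappa+o(1))(D_0-D)\big)\to\infty.\]
We may assume that either $\varepsilon\to\infty$ or $\varepsilon$ is bounded.

Suppose that $\varepsilon\to\infty$, and take $x=x_0$. The only pole above $\mathcal C$ is $z_0$. Integrating over the circle of radius $1/L$ about $z_0$ shows that its residue is $O(L^\nu|W(z_0)|)$, for both $f$ and $f^*$. By \eqref{saddle}, $F^*(x_0)/F(x_0)\to\omega_1$. But $F$ and $F^*$ are monic with all their zeros in $(0,1728)$, so $F^*/F$ is negative at $0$ and positive at $1728$. In both cases its sign at $x_0$ is opposite to that of $\omega_1$, a contradiction.

Suppose finally that $\varepsilon$ is bounded. Let $K_0$ be the subarc on which $\pi(D-3)\le\varphi\le\pi(D-1)$ if $\ell>0$, and the subarc on which $\pi\le\varphi\le3\pi$ if $\ell<0$. On $K_0$ we have $|z-z_0|\asymp1/L$, so $|\Phi(z)|\asymp L^\nu|W(z_0)|$. Thus $R=I(x)/|\Phi(z)|$ satisfies $|R|\asymp\varepsilon$. Let $V$ be the sum of the residue terms in \eqref{approx}. By \eqref{logT} and \eqref{positive} we have $|V-2\cos\varphi|\le1$. Every pole above $\mathcal C$ is within $O(1/L)$ of $z_0$ modulo $\Z$, so $\omega=\omega_0+O(1/L)$ at each of them. Therefore
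\[\frac{F(x)}{|\Phi(z)|}=V+R,\qquad\frac{F^*(x)}{|\Phi(z)|}=\omega_0V+O(1/L)+(\omega_1+o(1))R.\]
Since $1/L\ll o(1)\,\varepsilon$ and $\varepsilon\ll1$, it follows that
\[\frac{F^*-\omega_0F}{|\Phi(z)|}=(\omega_1-\omega_0+o(1))R,\qquad\frac{F^*-\omega_1F}{|\Phi(z)|}=(\omega_0-\omega_1)V+o(1).\]
So $F^*-\omega_0F$ has no zero on $K_0$, while $F^*-\omega_1F$ changes sign at least twice there.

On the other hand, interlacing implies that $F^*/F=X+d_0-\sum_nd_n/(X-x_n)$ with $d_n>0$ for $n\ge1$. Hence the Wronskian of $F$ and $F^*$ has no real zeros. The quotient $(F^*-\omega_1F)/(F^*-\omega_0F)$ is therefore strictly monotonic on $K_0$, and it cannot vanish twice. This contradiction completes the proof. \hfill$\qed$

\end{document}
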